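# Spectral comparison of compound cocycles for delay equations via an energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anikushin proved that a frequency inequality for the additive compound of a delay operator yields a quadratic Lyapunov functional for compound cocycles generated by nonautonomous delay equations. We give a short proof of this theorem under the original assumptions. In a weighted inner product, the delay operator and the measurement operator satisfy an energy inequality, which passes to tensor powers by an orthonormal expansion. This inequality replaces the structural Cauchy formula and the theory of pointwise measurement operators. The required frequency theorem is deduced from it directly.

*Keywords:* delay equations, compound cocycles, frequency theorem, dissipativity.

*Mathematics Subject Classification:* 37L30, 34K35, 47D06.

## 1. Introduction

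### 1.1. Brief introduction

Linearizing a dissipative delay equation along its attractor gives a linear cocycle $\Xi$ in a Hilbert space $\mathbb H$. Infinitesimal $m$-volumes are transported by the *compound cocycle* $\Xi_m$, which $\Xi$ induces on the exterior power $\mathbb H^{\wedge m}$. Uniform decay of $\Xi_m$ bounds the dimension of the attractor, and for $m=2$ it serves as a criterion of global stability.

In [1], Anikushin compares $\Xi_m$ with the semigroup $G^{\wedge m}$ induced by a stationary equation. His main result, [1, Theorem 6.2], derives from a frequency inequality a bounded quadratic functional that decreases along all exponentially rescaled trajectories of $\Xi_m$. Its signs record the exponential dichotomy of $G^{\wedge m}$. We prove this result, with the same hypotheses and conclusions, as Theorem 5.1 below.

### 1.2. Historical perspective: compound delay equations and the frequency theorem

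Compound equations were studied by Muldowney [13] for ODEs and by Mallet-Paret and Nussbaum [12] for scalar delay equations. Frequency conditions for them were introduced in [1] and are applied in [5, 6].

The frequency theorem of Likhtarnikov and Yakubovich [11] concerns quadratic forms that are bounded on the state space. A discrete delay leads to a point evaluation, which is unbounded in $L_2$. Versions that admit unbounded measurements were given by Curtain [9] and by Anikushin [2], among others.

The proof in [1], the only one known to us, verifies the hypotheses of [2]. It describes the domain of the generator of $G^{\wedge m}$ through diagonal Sobolev spaces on the faces of $[-\tau,0]^m$ and estimates the resolvent by induction over these faces. Further inductions give the structural Cauchy formula, which splits mild solutions into adorned and twisted parts. Measurements of such functions are then defined and shown to commute with the Fourier transform. This occupies Sections 4, 5 and 6.3 and both appendices of [1].

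Our argument borrows three known ideas.

- Weighted inner products that make a shifted delay operator dissipative go back to Webb [16]. The weight in Lemma 3.1 is a variant of the one used by Bierkens and van Gaans [8]. See also [4] for adapted metrics in dimension estimates.
- Controlling an unbounded measurement by a Lyapunov inequality is standard in the theory of admissible observation operators [15].
- The construction of a Lyapunov functional as an optimal cost is classical [17, 11]. Proskurnikov [14] removed the controllability assumption by adding an auxiliary control, a device also used in [1, 2].

### 1.3. Contribution of the present work

We show that the unboundedness of the measurement $\mathcal C$ is fully handled by the single inequality
$$
2\langle \mathcal Ax,x\rangle+|\mathcal Cx|^2\le\kappa|x|^2,\qquad x\in\mathcal D(\mathcal A).\tag{1.1}
$$
For a delay operator in a weighted norm, it is an integration by parts. The key observation is that it passes from one factor to the whole tensor power, so no analysis in several variables is needed. The change of norm costs nothing, because the frequency inequality does not involve the norm of the state space.

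We then maximize the cost over regular paths with values in $\mathcal D(\mathcal A)$, penalizing the amount by which a path fails to solve the equation. On such paths $\mathcal C$ acts as a bounded operator, and the ordinary Plancherel theorem applies. The supremum need not be attained, so measurements of mild solutions never arise. By (1.1), the supremum is nevertheless bounded in the norm of the state space.

No result of [1] and no version of the frequency theorem is assumed. We quote only textbook facts about semigroups and the well-posedness of linear delay equations in $\mathbb H$.

### 1.4. Structure of the present work

Section 2 collects facts about compound semigroups. Section 3 proves (1.1) for additive compounds of delay operators. Section 4 derives a frequency theorem from (1.1). Section 5 states and proves the comparison theorem.

### 1.5. Some general notations

Hilbert spaces are real and are complexified when spectra, resolvents or Fourier transforms occur. Their norms are written $|\cdot|$. Domains of generators carry the graph norm, and a *core* is a subspace dense in that norm.

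A *bounded quadratic form* is $\mathcal G(v)=\langle v,Lv\rangle$ with $L$ bounded and self-adjoint. Its Hermitian extension is $\mathcal G^{\mathbb C}(v_1+iv_2)=\mathcal G(v_1)+\mathcal G(v_2)$. The letter $c$ denotes positive constants that may change from line to line. The integer $m\ge1$ is fixed.

## 2. Multiplicative and additive compounds of $C_0$-semigroups

Let $\mathbb H^{\otimes m}$ be the Hilbert tensor power of a Hilbert space $\mathbb H$. Permutations $\sigma$ act on it unitarily by permuting the factors. An element $\Phi$ is *antisymmetric* if $\sigma\Phi=(-1)^\sigma\Phi$ for all $\sigma$. Such elements form a closed subspace $\mathbb H^{\wedge m}$.

For a subspace $\mathcal D\subset\mathbb H$, we write $\mathcal D^{\odot m}$ for its algebraic tensor power. If $\mathcal D$ is dense, antisymmetrization shows that $\mathcal D^{\odot m}\cap\mathbb H^{\wedge m}$ is dense in $\mathbb H^{\wedge m}$. For a Hilbert space $\mathbb F$ and an operator $L$, put
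$$
\mathbb F_{[j]}=\mathbb H^{\otimes(j-1)}\otimes\mathbb F\otimes\mathbb H^{\otimes(m-j)},\qquad
L_{[j]}=I^{\otimes(j-1)}\otimes L\otimes I^{\otimes(m-j)}.
$$

Let $A$ generate a $C_0$-semigroup $G$ in $\mathbb H$. The operators $G(t)^{\otimes m}$ form a $C_0$-semigroup, whose generator is the *additive compound* $A^{[\otimes m]}$. The restriction $G^{\wedge m}$ of this semigroup to $\mathbb H^{\wedge m}$ is generated by the restriction $A^{[\wedge m]}$ of $A^{[\otimes m]}$ to $\mathcal D(A^{[\otimes m]})\cap\mathbb H^{\wedge m}$.

**Lemma 2.1.** *The subspace $\mathcal D(A)^{\odot m}$ is a core for $A^{[\otimes m]}$, and on it $A^{[\otimes m]}=\sum_{j=1}^mA_{[j]}$.*

*Proof.* The product rule gives the inclusion in the domain and the formula. The subspace is dense in $\mathbb H^{\otimes m}$ and invariant under the semigroup. Every subspace of the domain with these two properties is a core [10, Proposition II.1.7]. ∎

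Now let $G$ be *eventually compact*, that is, let $G(t)$ be compact for large $t$. Then so is $G^{\wedge m}$, as finite-rank approximation of $G(t)$ shows. We use two facts about eventually compact semigroups [10, Sections IV.3 and V.3]. In any right half-plane, the spectrum of the generator consists of finitely many eigenvalues of finite algebraic multiplicity. Also, the growth bound equals the spectral bound.

For $\nu_0\in\mathbb R$, let $\mathcal L^u_m(\nu_0)$ be the finite-dimensional spectral subspace of $A^{[\wedge m]}$ for the eigenvalues with real part greater than $-\nu_0$. Let $\mathcal L^s_m(\nu_0)$ be the complementary spectral subspace, and denote the two spectral projectors by $\Pi^u$ and $\Pi^s$.

**Lemma 2.2.** *Suppose that $G$ is eventually compact and that the line $-\nu_0+i\mathbb R$ does not meet the spectrum of $A^{[\wedge m]}$. Put $\mathcal S(t)=e^{\nu_0t}G^{\wedge m}(t)$. Then $\|\mathcal S(t)\Pi^s\|$ and $\|\mathcal S(-t)\Pi^u\|$ decay exponentially as $t\to+\infty$, where $\mathcal S(-t)$ is the inverse of $\mathcal S(t)$ on $\mathcal L^u_m(\nu_0)$. Moreover, the resolvent of $A^{[\wedge m]}$ is uniformly bounded on the line.*

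*Proof.* On $\mathcal L^s_m(\nu_0)$, the semigroup $\mathcal S$ is eventually compact and has negative spectral bound. On $\mathcal L^u_m(\nu_0)$, it is generated by a matrix whose eigenvalues have positive real parts. This gives the decay. The resolvent at $-\nu_0+i\omega$ equals
$$
\int_0^\infty e^{-i\omega t}\mathcal S(t)\Pi^s\,dt-\int_0^\infty e^{i\omega t}\mathcal S(-t)\Pi^u\,dt,
$$
which is bounded uniformly in $\omega$. ∎

## 3. Energy inequality for additive compounds of delay operators

From now on, $\tau>0$ and
$$
\mathbb H=\mathbb R^n\oplus L_2(-\tau,0;\mathbb R^n).
$$
A continuous function $\phi$ on $[-\tau,0]$ is identified with $(\phi(0),\phi)\in\mathbb H$. Fix a finite-dimensional Euclidean space $\mathbb M$ and bounded linear operators
$$
\widetilde A\colon C([-\tau,0];\mathbb R^n)\to\mathbb R^n,\qquad C\colon C([-\tau,0];\mathbb R^n)\to\mathbb M .
$$
The *delay operator* is
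$$
A\phi=(\widetilde A\phi,\phi'),\qquad \mathcal D(A)=W^{1,2}(-\tau,0;\mathbb R^n).
$$
It generates an eventually compact $C_0$-semigroup $G$ in $\mathbb H$, see [7, 3].

**Lemma 3.1.** *There are a constant $\kappa$ and a self-adjoint operator $Q$ in $\mathbb H$ with $I\le Q\le\kappa I$ such that the inner product $\langle\cdot,\cdot\rangle_*=\langle Q\,\cdot,\cdot\rangle$ satisfies*
$$
2\langle A\phi,\phi\rangle_*+|C\phi|^2\le\kappa|\phi|_*^2,\qquad\phi\in\mathcal D(A).\tag{3.1}
$$
*The constant $\kappa$ is bounded in terms of $n$, $\dim\mathbb M$, $\|\widetilde A\|$ and $\|C\|$.*

*Proof.* By the Riesz theorem, in orthonormal coordinates the operator $\phi\mapsto(\widetilde A\phi,C\phi)$ is integration against a matrix of finite signed measures on $[-\tau,0]$. Let $\lambda_0$ be the sum of their variation measures, and put $\lambda=\lambda_0([-\tau,0])\,\lambda_0$. The Cauchy–Schwarz inequality gives
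$$
|\widetilde A\phi|^2+|C\phi|^2\le\Big(\int|\phi|\,d\lambda_0\Big)^2\le\int|\phi|^2\,d\lambda.\tag{3.2}
$$
Define
$$
w(\theta)=1+\lambda([-\tau,\theta]),\qquad Q(b,\phi)=(b,w\phi),\qquad\kappa=2+\lambda([-\tau,0]).
$$
The asserted bounds on $Q$ and $\kappa$ follow from these definitions.

Let $\phi\in\mathcal D(A)$ and $f(\theta)=|\phi(\theta)|^2$. By the Fubini theorem,
$$
\int_{-\tau}^0wf'\,d\theta=f(0)-f(-\tau)+\int\big(f(0)-f(s)\big)\,d\lambda(s)\le(\kappa-1)f(0)-\int f\,d\lambda .
$$
Also $2\langle\widetilde A\phi,\phi(0)\rangle\le|\widetilde A\phi|^2+f(0)$. The two left-hand sides add up to $2\langle A\phi,\phi\rangle_*$. By (3.2), this sum is at most $\kappa f(0)-|C\phi|^2$, and $f(0)\le|\phi|_*^2$. ∎

We give each tensor power $\mathbb H^{\otimes k}$ the induced inner product $\langle\cdot,\cdot\rangle_*=\langle Q^{\otimes k}\cdot,\cdot\rangle$. Then
$$
|\Psi|^2\le|\Psi|_*^2\le\kappa^k|\Psi|^2,\qquad\Psi\in\mathbb H^{\otimes k}.\tag{3.3}
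$$

Next we define measurements of tensors. Projecting the $j$th factor onto $L_2$ sends $\Phi\in\mathbb H^{\otimes m}$ to a function $\Phi^{(j)}\in L_2(-\tau,0;\mathbb R^n_{[j]})$. For example,
$$
(\phi_1\otimes\dots\otimes\phi_m)^{(j)}(\theta)=\phi_1\otimes\dots\otimes\phi_j(\theta)\otimes\dots\otimes\phi_m .
$$
Let $\mathbb E^\otimes_m$ consist of those $\Phi$ for which every $\Phi^{(j)}$ is continuous on $[-\tau,0]$. It is a Banach space with the norm $|\Phi|+\max_{j,\theta}|\Phi^{(j)}(\theta)|$.

Integrating $\Phi^{(j)}$ against the matrix measure of $C$, acting in the $j$th factor, extends $C_{[j]}$ from $\mathcal D(A)^{\odot m}$ to a bounded operator $\mathbb E_m^\otimes\to\mathbb M_{[j]}$. Put
$$
\mathbb M^\otimes_m=\bigoplus_{j=1}^m\mathbb M_{[j]},\qquad C^\otimes_m\Phi=(C_{[1]}\Phi,\dots,C_{[m]}\Phi).
$$
The space $\mathbb M_m^\otimes$ carries the unweighted norm.

**Theorem 3.1.** *The domain $\mathcal D(A^{[\otimes m]})$ embeds continuously into $\mathbb E^\otimes_m$, and*
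$$
2\langle A^{[\otimes m]}\Phi,\Phi\rangle_*+|C^\otimes_m\Phi|^2\le m\kappa|\Phi|_*^2,\qquad\Phi\in\mathcal D(A^{[\otimes m]}).\tag{3.4}
$$

*Proof.* First let $\Phi\in\mathcal D(A)^{\odot m}$. By the Gram–Schmidt process, $\Phi$ is a finite sum $\sum_l\phi_l\otimes e_l$, where $\phi_l\in\mathcal D(A)$ and the $e_l\in\mathbb H^{\otimes(m-1)}$ are orthonormal for $\langle\cdot,\cdot\rangle_*$. By (3.3) and (3.1),
$$
2\langle A_{[1]}\Phi,\Phi\rangle_*+|C_{[1]}\Phi|^2
\le\sum_l\big(2\langle A\phi_l,\phi_l\rangle_*+|C\phi_l|^2\big)
\le\kappa\sum_l|\phi_l|_*^2=\kappa|\Phi|_*^2 .
$$
The same holds for each of the other factors. Summing and using Lemma 2.1, we obtain (3.4) on $\mathcal D(A)^{\odot m}$.

Apply this with the evaluation $\phi\mapsto\phi(\theta)$ in place of $C$. The weight then depends on $\theta$, but $\kappa$ stays bounded. In view of (3.3),
$$
|\Phi^{(j)}(\theta)|^2\le c\big(|\Phi|^2+|\Phi|\,|A^{[\otimes m]}\Phi|\big),\qquad\Phi\in\mathcal D(A)^{\odot m},
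$$
with $c$ independent of $j$ and $\theta$. Thus the graph norm dominates the norm of $\mathbb E^\otimes_m$ on a core. Since $\mathbb E^\otimes_m$ is complete and continuously embedded in $\mathbb H^{\otimes m}$, the asserted embedding follows. Both sides of (3.4) are therefore continuous in the graph norm, so (3.4) extends to the whole domain. ∎

## 4. Frequency theorem for linear inhomogeneous problems

Let $X$, $U$ and $Y$ be Hilbert spaces, and let $\mathcal A$ generate a $C_0$-semigroup $\mathcal S$ in $X$. Let $\mathcal B\colon U\to X$ and $\mathcal C\colon\mathcal D(\mathcal A)\to Y$ be bounded linear operators, and let $\mathcal G$ be a bounded quadratic form on $Y\times U$.

A *classical solution* on $[0,t]$ is a pair $x\in C([0,t];\mathcal D(\mathcal A))\cap C^1([0,t];X)$, $u\in C([0,t];U)$ with $\dot x=\mathcal Ax+\mathcal Bu$.

**Theorem 4.1.** *Assume the following.*

**(H1)** *For some $\kappa_0\in\mathbb R$ and all $x\in\mathcal D(\mathcal A)$, we have $2\langle\mathcal Ax,x\rangle+|\mathcal Cx|^2\le\kappa_0|x|^2$.*

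**(H2)** *The resolvent $R_\omega=(i\omega I-\mathcal A)^{-1}$ exists and is bounded uniformly in $\omega\in\mathbb R$.*

**(H3)** *For some $\delta>0$, all $\omega\in\mathbb R$ and all $u\in U^{\mathbb C}$, we have $\mathcal G^{\mathbb C}(\mathcal CR_\omega\mathcal Bu,u)\le-\delta|u|^2$.*

*Then there are $\varepsilon>0$ and a bounded quadratic form $V$ on $X$ such that every classical solution satisfies*
$$
V(x(t))-V(x(0))+\int_0^t\mathcal G(\mathcal Cx,u)\,ds\le-\varepsilon\int_0^t\big(|x|^2+|u|^2\big)\,ds.\tag{4.1}
$$

*Proof.* For $x\in\mathcal D(\mathcal A)$, $u\in U$ and $z\in X$, put
$$
\begin{aligned}
N(x,u,z)&=|x|^2+|\mathcal Cx|^2+|u|^2+|z|^2,\\
q(x,u,z)&=\mathcal G(\mathcal Cx,u)+\varepsilon N(x,u,z)-K|z|^2 .
\end{aligned}
$$
The variable $z$ will be the defect in the equation.

*Step 1: a fixed frequency.* We choose $\varepsilon,K>0$ so that, for all $\omega\in\mathbb R$ and all complex $x,u,z$,
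$$
q^{\mathbb C}(x,u,z)\le-\varepsilon N(x,u,z)\quad\text{whenever}\quad z=i\omega x-\mathcal Ax-\mathcal Bu.\tag{4.2}
$$

If $x=R_\omega f$, then $\mathcal Ax=i\omega x-f$, so $\operatorname{Re}\langle\mathcal Ax,x\rangle=-\operatorname{Re}\langle f,x\rangle$. Applying (H1) to the real and imaginary parts of $x$ gives
$$
|\mathcal Cx|^2\le\kappa_0|x|^2+2|f||x|.
$$
By (H2), the operators $\mathcal CR_\omega$ are therefore uniformly bounded.

In (4.2) we have $x=R_\omega\mathcal Bu+R_\omega z$. Hence $N(x,u,z)\le c_1(|u|^2+|z|^2)$. Expanding the form and using (H3), we also get
$$
\mathcal G^{\mathbb C}(\mathcal Cx,u)\le-\delta|u|^2+c|u||z|+c|z|^2\le-\tfrac\delta2|u|^2+c_2|z|^2 .
$$
Here $c_1,c_2>0$ do not depend on $\omega$. So (4.2) holds with $\varepsilon=\delta/(4c_1)$ and $K=c_2+\delta/2$.

*Step 2: paths starting from zero.* Let $\mathcal W$ be the vector space of all pairs $v=(x,u)$ with
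$$
x\in L_2(0,\infty;\mathcal D(\mathcal A))\cap W^{1,2}(0,\infty;X),\qquad u\in L_2(0,\infty;U).
$$
No equation is imposed. For $v\in\mathcal W$, set $z=\dot x-\mathcal Ax-\mathcal Bu$ and
$$
\|v\|^2=\int_0^\infty N(x,u,z)\,dt,\qquad J(v)=\int_0^\infty q(x,u,z)\,dt.
$$
The symmetric bilinear form of $J$ satisfies $|J(v,v')|\le c\|v\|\|v'\|$.

Let $\mathcal W_0$ be the subspace where $x(0)=0$, and extend $v\in\mathcal W_0$ by zero to $t<0$. The extended $x$ belongs to $L_2(\mathbb R;\mathcal D(\mathcal A))\cap W^{1,2}(\mathbb R;X)$. The operators $\mathcal A$ and $\mathcal C$ are bounded on the Hilbert space $\mathcal D(\mathcal A)$, so they commute with the Fourier transform. In particular, $\hat z=i\omega\hat x-\mathcal A\hat x-\mathcal B\hat u$ almost everywhere. The Plancherel theorem and (4.2) give
$$
J(v)=\int_{\mathbb R}q^{\mathbb C}(\hat x,\hat u,\hat z)\,d\omega\le-\varepsilon\|v\|^2,\qquad v\in\mathcal W_0.\tag{4.3}
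$$
Thus $-J$ defines an inner product on $\mathcal W_0$. The continuous dual $\mathcal W_0'$ of this inner product space is a Hilbert space, even if $\mathcal W_0$ is incomplete.

*Step 3: the functional.* For $a\in\mathcal D(\mathcal A)$, define
$$
V(a)=\sup\{J(v):v=(x,u)\in\mathcal W,\ x(0)=a\}.
$$
To exhibit one such path, take $\beta=(\kappa_0+1)/2$ and $x_a(t)=e^{-\beta t}\mathcal S(t)a$. By (H1),
$$
\frac d{dt}|x_a|^2\le-|x_a|^2-|\mathcal Cx_a|^2.\tag{4.4}
$$
By density, this implies $\|e^{-\beta t}\mathcal S(t)\|\le e^{-t/2}$. Hence $x_a$, $\mathcal Ax_a$ and $\dot x_a$ decay exponentially, and $v_a=(x_a,0)$ belongs to $\mathcal W$. Its defect is $z=-\beta x_a$, so integrating (4.4) yields
$$
\|v_a\|^2\le(1+\beta^2)|a|^2.\tag{4.5}
$$

Let $\ell_a$ be the restriction of $J(v_a,\cdot)$ to $\mathcal W_0$. By (4.3) and (4.5), we have $\|\ell_a\|_{\mathcal W_0'}\le c|a|$ and $|J(v_a)|\le c|a|^2$. The paths starting from $a$ form the affine space $v_a+\mathcal W_0$, so
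$$
V(a)=J(v_a)+\sup_{v\in\mathcal W_0}\big(2\ell_a(v)+J(v)\big)=J(v_a)+\|\ell_a\|^2_{\mathcal W_0'}.
$$
Both $v_a$ and $\ell_a$ are linear in $a$. Consequently, $V$ is a quadratic form with $|V(a)|\le c|a|^2$, and it extends to a bounded quadratic form on $X$.

*Step 4: concatenation.* Take a classical solution $(x,u)$ on $[0,t]$ and continue it after time $t$ by any path $v\in\mathcal W$ starting from $x(t)$. The resulting path belongs to $\mathcal W$, starts from $x(0)$ and has zero defect on $[0,t]$. Therefore
$$
V(x(0))\ge\int_0^tq(x,u,0)\,ds+J(v).
$$
The supremum of the last term over $v$ is $V(x(t))$. Since $N(x,u,0)\ge|x|^2+|u|^2$, we obtain (4.1). ∎

## 5. Nonautonomous perturbations of additive compounds

### 5.1. Infinitesimal description of compound cocycles

We return to the setting of Section 3. Let $\pi$ be a continuous semiflow on a complete metric space $\mathcal P$, and let $\mathbb U$ be a finite-dimensional Euclidean space. Fix a linear operator $\widetilde B\colon\mathbb U\to\mathbb R^n$ and a bounded continuous map $F'$ from $\mathcal P$ to the linear operators $\mathbb M\to\mathbb U$. For $\wp\in\mathcal P$, consider
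$$
\dot y(t)=\widetilde Ay_t+\widetilde BF'(\pi^t(\wp))Cy_t,\qquad y_t(\theta)=y(t+\theta).
$$
With $B\eta=(\widetilde B\eta,0)\in\mathbb H$ and $\xi(t)=y_t$, this becomes
$$
\dot\xi=A\xi+BF'(\pi^t(\wp))C\xi.\tag{5.1}
$$

We use the standard well-posedness of (5.1), see [3, Theorem 1]. For $\xi(0)\in\mathcal D(A)$, there is a unique solution in $C([0,\infty);\mathcal D(A))\cap C^1([0,\infty);\mathbb H)$. By (3.1), it satisfies $\frac d{dt}|\xi|_*^2\le c|\xi|_*^2$. Hence the maps $\xi(0)\mapsto\xi(t)$ extend to operators $\Xi^t(\wp,\cdot)$ on $\mathbb H$ that are strongly continuous in $t$ and uniformly bounded on finite time intervals. They form the cocycle $\Xi$. Its compound cocycle is $\Xi^t_m(\wp,\cdot)=\Xi^t(\wp,\cdot)^{\otimes m}$, which leaves $\mathbb H^{\wedge m}$ invariant.

Alongside $\mathbb M^\otimes_m$ and $C^\otimes_m$, define
$$
\mathbb U^\otimes_m=\bigoplus_{j=1}^m\mathbb U_{[j]},\qquad
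B^\otimes_m(\eta_1,\dots,\eta_m)=\sum_{j=1}^mB_{[j]}\eta_j,\qquad
F^\otimes_m(\wp)=\bigoplus_{j=1}^mF'(\wp)_{[j]}.
$$
Permutations of the factors act on $\mathbb U^\otimes_m$: a tensor whose $\mathbb U$-factor is moved to place $j$ lands in the summand $\mathbb U_{[j]}$. They act on $\mathbb M^\otimes_m$ in the same way. The operators $B^\otimes_m$, $C^\otimes_m$ and $F^\otimes_m(\wp)$ commute with permutations, so they preserve antisymmetry.

The formulation in [1] also discards certain components that cannot affect the dynamics. To describe them, expand every factor $\mathbb H$ as $\mathbb R^n\oplus L_2$. This splits $\mathbb H^{\otimes m}$, $\mathbb U^\otimes_m$ and $\mathbb M^\otimes_m$ into orthogonal terms. The *degree* of a term is its number of $L_2$-factors. Permutations, $B^\otimes_m$ and $F^\otimes_m(\wp)$ preserve the degree. A degree is *proper* if $\mathbb H^{\wedge m}$ contains a nonzero element of that degree. Let $\Pi$ denote the orthogonal projector that deletes all terms of improper degree.

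Let $\mathbb U^\wedge_m\subset\mathbb U^\otimes_m$ and $\mathbb M^\wedge_m\subset\mathbb M^\otimes_m$ consist of the antisymmetric elements in the range of $\Pi$, and put $\mathbb E^\wedge_m=\mathbb E^\otimes_m\cap\mathbb H^{\wedge m}$. Restricting $B^\otimes_m$, $F^\otimes_m(\wp)$ and $\Pi C^\otimes_m$, respectively, we obtain bounded operators
$$
B^\wedge_m\colon\mathbb U^\wedge_m\to\mathbb H^{\wedge m},\qquad
F^\wedge_m(\wp)\colon\mathbb M^\wedge_m\to\mathbb U^\wedge_m,\qquad
C^\wedge_m\colon\mathbb E^\wedge_m\to\mathbb M^\wedge_m .
$$

*Remark 5.1.* These are the spaces and operators of [1, Section 6.1], written without coordinates. There, $\mathbb H^{\wedge m}$ is realized as a space $\mathcal L^\wedge_m$ of functions on $[-\tau,0]^m$. The term with $L_2$ in places $j_1,\dots,j_k$ is the restriction to the face with these indices. The corresponding term of $\mathbb U_{[j]}$ is the component $\eta^j_{j_1\dots j_k}$, and the relations imposed on these components in [1] say that $\sigma\eta=(-1)^\sigma\eta$. Our $\Phi^{(j)}$ collects the sections in $\theta_j$ of all restrictions that depend on $\theta_j$. The Hilbert norms agree, and the norms on $\mathbb E_m^\wedge$ are equivalent.

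**Lemma 5.1.** *For $\Phi_0\in\mathcal D(A)^{\odot m}\cap\mathbb H^{\wedge m}$, the function $\Phi(t)=\Xi^t_m(\wp,\Phi_0)$ is continuous in $\mathcal D(A^{[\wedge m]})$, is continuously differentiable in $\mathbb H^{\wedge m}$, and satisfies*
$$
\dot\Phi=A^{[\wedge m]}\Phi+B^\wedge_mF^\wedge_m(\pi^t(\wp))C^\wedge_m\Phi.
$$

*Proof.* The function $\Phi$ is a finite sum of tensor products of solutions to (5.1) with initial data in $\mathcal D(A)$. Lemma 2.1 and the product rule give the regularity and the equation
$$
\dot\Phi=A^{[\wedge m]}\Phi+B^\otimes_m\eta,\qquad\eta=F^\otimes_m(\pi^t(\wp))C^\otimes_m\Phi .
$$
Since $\Phi$ is antisymmetric, so is $\eta$. Each homogeneous component of $B^\otimes_m(I-\Pi)\eta$ is then antisymmetric and of improper degree, hence zero. Thus
$$
B^\otimes_m\eta=B^\otimes_m\Pi\eta=B^\wedge_mF^\wedge_m(\pi^t(\wp))C^\wedge_m\Phi. \qquad ∎
$$

### 5.2. Frequency inequalities and spectral comparison

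Let $\mathcal G$ be a bounded quadratic form on $\mathbb M^\wedge_m\times\mathbb U^\wedge_m$, and put $\mathcal F(\Phi,\eta)=\mathcal G(C^\wedge_m\Phi,\eta)$. Following [1], we call $\mathcal F$ *admissible* if
$$
\mathcal F\big(\Phi,F^\wedge_m(\wp)C^\wedge_m\Phi\big)\ge0\quad\text{and}\quad\mathcal F(\Phi,0)\ge0\tag{5.2}
$$
for all $\Phi\in\mathbb E^\wedge_m$ and $\wp\in\mathcal P$. The frequency condition at $\nu_0\in\mathbb R$ is as follows.

**(FI)** The line $-\nu_0+i\mathbb R$ does not meet the spectrum of $A^{[\wedge m]}$, and there is $\delta>0$ such that
$$
\mathcal F^{\mathbb C}\big((pI-A^{[\wedge m]})^{-1}B^\wedge_m\eta,\eta\big)\le-\delta|\eta|^2
$$
for all $p$ on this line and all $\eta\in(\mathbb U^\wedge_m)^{\mathbb C}$.

The left-hand side is well defined by Theorem 3.1.

**Theorem 5.1** (Anikushin [1, Theorem 6.2]). *Suppose that $\mathcal F$ is admissible and satisfies* (FI) *at $\nu_0$. Then there are $\delta_V>0$ and a bounded self-adjoint operator $P$ in $\mathbb H^{\wedge m}$ such that $V(\Phi)=\langle\Phi,P\Phi\rangle$ satisfies*
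$$
e^{2\nu_0t}V(\Xi^t_m(\wp,\Phi))-V(\Phi)\le-\delta_V\int_0^te^{2\nu_0s}|\Xi^s_m(\wp,\Phi)|^2\,ds\tag{5.3}
$$
*for all $t\ge0$, $\wp\in\mathcal P$ and $\Phi\in\mathbb H^{\wedge m}$. In addition, $V>0$ on $\mathcal L^s_m(\nu_0)\setminus\{0\}$ and $V<0$ on $\mathcal L^u_m(\nu_0)\setminus\{0\}$.*

*Proof.* Let $X$ be $\mathbb H^{\wedge m}$ with the inner product $\langle\cdot,\cdot\rangle_*$, and take
$$
U=\mathbb U^\wedge_m,\quad Y=\mathbb M^\wedge_m,\quad\mathcal A=A^{[\wedge m]}+\nu_0I,\quad\mathcal B=B^\wedge_m,\quad\mathcal C=C^\wedge_m .
$$
By Theorem 3.1, $\mathcal C$ is bounded on $\mathcal D(\mathcal A)$. Since $|C^\wedge_m\Phi|\le|C^\otimes_m\Phi|$, the same theorem gives (H1) with $\kappa_0=m\kappa+2\nu_0$. Lemma 2.2 and (3.3) give (H2), and (H3) is (FI).

Theorem 4.1 now provides $V$ and $\varepsilon$. By (3.3), $V$ is also bounded in the original norm, so it is represented by a bounded self-adjoint operator $P$. Put $\delta_V=\varepsilon$.

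Let $\Phi\in\mathcal D(A)^{\odot m}\cap\mathbb H^{\wedge m}$. By Lemma 5.1, the pair
$$
x(t)=e^{\nu_0t}\Xi^t_m(\wp,\Phi),\qquad u(t)=F^\wedge_m(\pi^t(\wp))C^\wedge_mx(t)
$$
is a classical solution. By (5.2), it satisfies $\mathcal G(\mathcal Cx,u)\ge0$. Hence (4.1), together with $|x|\le|x|_*$, gives (5.3). Such $\Phi$ are dense and both sides of (5.3) are continuous in $\Phi$, so (5.3) holds on all of $\mathbb H^{\wedge m}$.

For the signs, apply (4.1) to $u=0$ and $x(t)=\mathcal S(t)\Phi$, where $\mathcal S(t)=e^{\nu_0t}G^{\wedge m}(t)$. The second condition in (5.2) gives
$$
V(\mathcal S(t)\Phi)-V(\Phi)\le-\varepsilon\int_0^t|\mathcal S(s)\Phi|^2\,ds,\tag{5.4}
$$
first for $\Phi\in\mathcal D(\mathcal A)$ and then, by density, for all $\Phi$.

If $0\ne\Phi\in\mathcal L^s_m(\nu_0)$, let $t\to\infty$ in (5.4). By Lemma 2.2,
$$
V(\Phi)\ge\varepsilon\int_0^\infty|\mathcal S(s)\Phi|^2\,ds>0 .
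$$
If $0\ne\Phi\in\mathcal L^u_m(\nu_0)$, apply (5.4) to $\mathcal S(-t)\Phi$ and let $t\to\infty$. By the same lemma,
$$
V(\Phi)\le-\varepsilon\int_0^\infty|\mathcal S(-s)\Phi|^2\,ds<0. \qquad ∎
$$

*Remark 5.2.* The functional can be chosen coercive on $\mathcal L^s_m(\nu_0)$. Indeed, (H1) gives $\frac d{dt}|x|_*^2\le c(|x|_*^2+|u|^2)$ along classical solutions. For small $\gamma>0$, the form $V_\gamma=V+\gamma|\cdot|_*^2$ therefore satisfies (4.1) with $\varepsilon/2$ in place of $\varepsilon$. So it has all the properties in Theorem 5.1, and also $V_\gamma(\Phi)\ge\gamma|\Phi|^2$ on $\mathcal L^s_m(\nu_0)$. When $\mathcal L^u_m(\nu_0)=\{0\}$, inequality (5.3) then gives directly
$$
|\Xi^t_m(\wp,\Phi)|\le c\,e^{-\nu_0t}|\Phi|,
$$
which is the estimate used in applications to global stability, cf. [5, Corollary 3.2].
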